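\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\block}{\mathcal{A}}
\newcommand{\Ostar}{O^{*}}

\begin{document}

\title{The exact exponential complexity of linear real arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deciding whether an AND/OR combination of $n$ linear inequalities has a
real solution is a basic problem in automated reasoning and optimisation.
Exhaustive search solves it with $2^n$ linear programs, and we ask how far
the base $2$ can be lowered. The answer is the golden ratio
$\phi \simeq 1.618$. We give a deterministic algorithm that takes time
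$\phi^n$, up to a polynomial factor, and polynomial space, in any number
of variables. We then prove that no smaller base is possible unless the
strong exponential time hypothesis fails. We also find the optimal base
for each ratio of variables to inequalities, and for formulae in which some
inequalities occur both plain and negated. The same method solves the
weighted maximum feasible subsystem problem, optimal linear classification
and Tukey depth in time $\phi^n$, again up to a polynomial factor.
\end{abstract}

\section{Introduction}

A conjunction of linear inequalities can be tested for feasibility in
polynomial time. Once we may choose which of the inequalities to satisfy,
the problem becomes NP-hard. Such choices arise in many settings:
\begin{itemize}
    \item Solvers for satisfiability modulo theories decide Boolean
    combinations of linear inequalities over the reals. This is
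    quantifier-free \emph{linear real arithmetic}
    \cite{dutertre06,sebastiani07}.

    \item Disjunctive programming optimises over sets that are built from
    half-spaces by unions and intersections \cite{balas79}.

    \item The \emph{maximum feasible subsystem} problem asks for a point
    satisfying as many inequalities as possible, or a set of inequalities
    of greatest total weight \cite{amaldi95}. It includes finding a linear
    classifier with the fewest errors, and computing the Tukey depth of a
    point \cite{johnson78}.
\end{itemize}

In each case we have $n$ inequalities in $d$ variables, and satisfying more
of them never does any harm. (A negated inequality is another inequality,
so this holds for any formula once negations are pushed inwards.) There
are two standard exact methods. We can run a linear program for each of
the $2^n$ subsystems, or we can work through the arrangement of bounding
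hyperplanes \cite{avis92,edelsbrunner86}, which in general position has
$\binom{n}{d}$ vertices and $\sum_{j \leq d}\binom{n}{j}$ regions. Faster
methods exist when $d$ is small or few inequalities need to be violated
\cite{matousek95}. For $d \geq n/2$, however, both standard methods take
about $2^n$ steps. We know of no earlier bound of the form
$(2-\epsilon)^n$, either for satisfiability or for the weighted maximum
feasible subsystem problem.

For propositional satisfiability the base $2$ is believed to be optimal:
this is the \emph{strong exponential time hypothesis}, or SETH
\cite{calabro09,impagliazzo01}. Our aim is to find the corresponding base
for linear inequalities. Write $\phi=(1+\sqrt5)/2$, and let
$\Ostar(\cdot)$ hide a factor polynomial in the length of the input. After
fixing notation in Section~\ref{s-prelim}, we prove the following.
\begin{itemize}
    \item Section~\ref{s-upper} decides satisfiability in time
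    $\Ostar(\phi^n)$ and polynomial space. If there are also $p$
    inequalities that occur both plain and negated, the time is
    $\Ostar(2^p\phi^n)$. The algorithm evaluates the formula on a list of
    test points that depends only on the inequalities. It accepts strict
    and weak inequalities, and makes no general position assumption.

    \item Section~\ref{s-lower} shows that this is optimal. Under SETH the
    base $\phi$ cannot be lowered, even for conjunctive normal forms of
    bounded width with bounded coefficients. When $d \leq \delta n$, the
    upper and lower bounds meet at an explicit base $\beta(\delta)$, which
    equals $\phi$ precisely when $\delta \geq 1/\sqrt5$. Without any
    hypothesis, we also find the largest possible number of maximal
    feasible subsystems up to a polynomial factor.

    \item Section~\ref{s-apps} derives $\Ostar(\phi^n)$ algorithms for
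    weighted maximum feasible subsystem, linear classification, Tukey
    depth, and separation by two half-spaces.
\end{itemize}

Our main tool is McMullen's upper bound theorem \cite{mcmullen70}. Burton
\cite{burton10} observed that maximising McMullen's bound over all
dimensions gives at most a Fibonacci number, and this is where $\phi$
enters. The upper bound theorem has long been applied to \emph{minimal
infeasible} subsystems, which are the vertices of a single polyhedron
\cite{chakravarti94,gleeson90}. The closest work on the feasible side is
that of Clarkson \cite{clarkson93}, who relates the local minima of a
simple arrangement to the vertices of a polyhedron through linear
programming duality. We use the same duality. For homogeneous strict
systems in general position, Gale duality also turns maximal feasible
subsystems into the missing faces of a simplicial polytope, and Nagel
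\cite{nagel08} bounds the number of these sharply. What we add is an
algorithm for arbitrary systems and formulae, where degeneracy, unbounded
regions and negation must all be handled within the same budget, together
with the matching hardness result.

\section{Preliminaries} \label{s-prelim}

A \emph{literal} is an inequality $a \cdot x \geq b$ or $a \cdot x > b$,
where $x \in \R^d$, $a \in \Z^d$, $b \in \Z$ and $d \geq 1$. We call $a$
its \emph{normal}. The negation of a literal is a literal with normal
$-a$. A \emph{formula} is a circuit of AND and OR gates whose inputs are
literals, each of which may be used any number of times. It is
\emph{satisfiable} if it holds at some $x \in \R^d$.

If a literal and its negation both occur, we call them a \emph{mixed
pair}. Every other literal that occurs is \emph{pure}. We write $n$ for
the number of distinct pure literals and $p$ for the number of mixed
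pairs. For example,
\[
    (x_1 \geq 0 \ \vee\ x_1+x_2 > 3) \ \wedge\
    (-x_1 > 0 \ \vee\ -x_2 \geq 1) \ \wedge\
    (x_1+x_2 > 3 \ \vee\ -x_2 \geq 1)
\]
has $n=2$ and $p=1$. A propositional variable can be represented by a
mixed pair in a new real variable.

A set of literals is \emph{feasible} if some point satisfies all of them.
A point $y$ \emph{dominates} a point $x$ if every literal of the formula
that holds at $x$ also holds at $y$. A \emph{test set} is a set of points
containing, for each $x \in \R^d$, a point that dominates $x$. Since AND
and OR are monotone, a satisfiable formula holds somewhere in every test
set.

Our bounds are expressed through the numbers
\[
    w(n,r) = \binom{\lfloor (n+r)/2 \rfloor}{r}
    \qquad\text{and}\qquad
    W(n,d) = \max_{0 \leq r \leq \min(n,d)} w(n,r).
\]
Let $F_0=0$, $F_1=1$, $F_2=1,\ldots$ be the Fibonacci numbers. By the
identity $\sum_a \binom{n-a}{a} = F_{n+1}$, the terms $w(n,r)$ with
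$r \equiv n \pmod 2$ sum to $F_{n+1}$, and the others sum to $F_n$. Hence,
as in \cite{burton10},
\begin{equation} \label{e-fib}
    W(n,d) \leq F_{n+1} \leq \phi^n
    \qquad\text{for all $d$.}
\end{equation}

If $n \to \infty$ and $r/n \to t$, Stirling's formula gives
$w(n,r)^{1/n} \to g(t)$, where
\[
    g(t) = \left(\frac{1+t}{2}\right)^{(1+t)/2}
           \left(\frac{1-t}{2}\right)^{-(1-t)/2} t^{-t}.
\]
The derivative of $\ln g$ is $\frac12\ln\frac{1-t^2}{4t^2}$. So $g$
increases from $g(0)=1$ to $g(1/\sqrt5)=\phi$ and then decreases. For
$\delta>0$ we therefore have
\[
    \beta(\delta) := \lim_{n\to\infty} W(n,\lfloor\delta n\rfloor)^{1/n}
    = g\bigl(\min(\delta,1/\sqrt5)\bigr).
\]

Besides standard linear programming theory \cite{schrijver86}, we use two
published results.
\begin{itemize}
    \item \emph{The upper bound theorem} \cite{mcmullen70}. A polytope of
    dimension $e \geq 1$ with at most $k$ facets has at most
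    \[
        \binom{k-\lceil e/2\rceil}{k-e} +
        \binom{k-\lfloor e/2\rfloor-1}{k-e}
        \ \leq\ 2\binom{k-\lceil e/2\rceil}{k-e}
    \]
    vertices.

    \item \emph{Reverse search} \cite{avis92}. Let $A$ be a rational
    $r \times n$ matrix and $c$ a rational vector. Call the polyhedron
    $\{\lambda \in \R^n : A\lambda=c,\ \lambda \geq 0\}$
    \emph{non-degenerate} if each vertex has exactly $r$ positive
    coordinates. The $V$ vertices of a non-degenerate polyhedron can be
    listed in time $\Ostar(V+1)$ and polynomial space.
\end{itemize}

Finally, SETH asserts that for each $\eta>0$ there is a $k$ for which no
algorithm decides $k$-SAT on $N$ variables in time $O(2^{(1-\eta)N})$.

\section{Upper Bounds} \label{s-upper}

The following theorem contains all of our algorithmic results.

\begin{theorem} \label{t-upper}
    Any $n$ pure literals and $p$ mixed pairs in $\R^d$ have a test set of
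    at most
    \[
        1 + 4(n+1)\min(d,n+p)\cdot 2^p\,W(n,d)
    \]
    rational points. These points have polynomial bit length, and can be
    listed (possibly with repetitions) deterministically in time
    $\Ostar(2^p\,W(n,d))$ and polynomial space. In particular,
    satisfiability can be decided in time $\Ostar(2^p\phi^n)$ and
    polynomial space.
\end{theorem}

The idea is to fix a chain of subspaces
$\{0\}=U_0 \subset U_1 \subset \cdots \subset U_d=\R^d$. The solution set
of a feasible subsystem first meets this chain in some $U_j$, where it
lies to one side of $U_{j-1}$. Moving as close to $U_{j-1}$ as possible is
then a bounded linear program. Only $2d$ objective functions arise in this
way, so the dual solutions for all subsystems are vertices of a few common
polyhedra.

We need three lemmata. The first removes strict inequalities, the second
chooses the chain, and the third counts vertices. Let $H \geq 1$ bound the
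absolute values of all entries of the normals.

\begin{lemma} \label{l-strict}
    Let $\Delta=(d+1)!\,H^{d+1}$. A feasible set of literals remains
    feasible when each strict literal $a \cdot x > b$ is replaced by
    $a \cdot x \geq b+1/\Delta$.
\end{lemma}

\begin{proof}
    Maximise $t$ subject to $t \leq 1$, the weak literals, and
    $a \cdot x - t \geq b$ for each strict literal. The optimum is positive
    and finite. It is attained on a minimal face, which is the solution set
    of some of these constraints taken as equations. By Cramer's rule, this
    face contains a point whose coordinates are integers divided by a
    non-zero minor of the coefficient matrix. That minor has absolute value
    at most $\Delta$, so the optimum is at least $1/\Delta$.
\end{proof}

We call the replacement in Lemma~\ref{l-strict} the \emph{closed form} of
a strict literal. A weak literal is its own closed form. In either case
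the closed form implies the literal and has the same normal.

To define the chain we use a Vandermonde construction, like that of
Gabizon and Raz \cite{gabizon08} over finite fields. Put
\[
    T = 2\,d!\,(dH)^d, \qquad
    u_k = (T^{k},T^{2k},\ldots,T^{dk}), \qquad
    U_j = \operatorname{span}(u_1,\ldots,u_j).
\]
The vectors $u_1,\ldots,u_d$ form a basis of $\R^d$ and have polynomial
bit length. For a normal $a$, write
$a^{(j)} = (a\cdot u_1,\ldots,a\cdot u_j) \in \R^j$. If
$x=y_1u_1+\cdots+y_ju_j$ then $a \cdot x = a^{(j)} \cdot y$. Let $e_j$
denote the last standard basis vector of $\R^j$.

\begin{lemma} \label{l-flag}
    Let $a_1,\ldots,a_s$ be normals for which
    $a_1^{(j)},\ldots,a_s^{(j)}$ are linearly independent and have $e_j$
    in their span. Then $s=j$.
\end{lemma}

\begin{proof}
    Clearly $1 \leq s \leq j$, and the $s \times d$ matrix $A$ with rows
    $a_1,\ldots,a_s$ has rank $s$. We first show that
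    $D=\det(a_i \cdot u_k)_{1 \leq i,k \leq s}$ is non-zero.

    Treat $T$ as an indeterminate. The Cauchy--Binet formula gives
    \[
        D = \sum_{J} \det(A_J)\,
        \det\bigl(T^{\ell k}\bigr)_{\ell \in J,\ 1 \leq k \leq s},
    \]
    where $J=\{\ell_1<\cdots<\ell_s\}$ runs over the sets of $s$ columns.
    By the rearrangement inequality, the second determinant has degree
    exactly $\sum_k k\ell_k$. Let $J^*=\{\ell_1^*<\cdots<\ell_s^*\}$ be the
    column basis of $A$ chosen greedily from the right. Then $\ell_k^*$ is
    the largest $\ell$ for which columns $\ell,\ldots,d$ have rank at least
    $s-k+1$. Every column basis $J$ therefore has $\ell_k \leq \ell_k^*$
    for all $k$, and the term for $J^*$ has strictly larger degree than any
    other non-zero term.

    So $D$ is a non-zero integer polynomial in $T$. The absolute values of
    its coefficients sum to at most $s!\,(dH)^s$, which means that our
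    chosen value of $T$ is too large to be a root.

    Now suppose that $s<j$. Write $e_j$ as a combination of the
    $a_i^{(j)}$, and keep only the first $s$ coordinates. This is a
    non-trivial dependency among $a_1^{(s)},\ldots,a_s^{(s)}$, contradicting
    $D \neq 0$.
\end{proof}

\begin{lemma} \label{l-count}
    A non-degenerate polyhedron
    $\{\lambda \in \R^n : A\lambda=c,\ \lambda \geq 0\}$ with $r \leq n$
    equations has at most $2(n+1)\,w(n,r)$ vertices.
\end{lemma}

\begin{proof}
    Assume there is a vertex. Its $r$ positive coordinates index
    independent columns of $A$, so the other $n-r$ coordinates can be
    increased freely by small amounts. The polyhedron thus has dimension
    $n-r$. If $r=n$ it is a single point. Otherwise, add the constraint
    $\sum_i \lambda_i \leq M$, with $M$ large enough to keep every vertex.
    This gives a polytope of dimension $n-r$ with at most $n+1$ facets. By
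    the upper bound theorem it has at most
    \[
        2\binom{\lfloor (n+r)/2\rfloor+1}{r+1} \leq 2(n+1)\,w(n,r)
    \]
    vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-upper}]
    Let $a_1,\ldots,a_n$ be the normals of the pure literals. Name the two
    literals of the $k$th mixed pair $L_k^+$ and $L_k^-$, with normals
    $c_k$ and $-c_k$ respectively.

    \emph{The construction.} Take any $j$ with
    $1 \leq j \leq \min(d,n+p)$, any sign $\sigma=\pm1$, and any set
    $I \subseteq \{1,\ldots,p\}$ for which the vectors $c_k^{(j)}$
    $(k \in I)$ are linearly independent. Define
    \[
        \Lambda(j,\sigma,I) = \Bigl\{ (\lambda,\mu) \in
        \R^n_{\geq 0} \times \R^I \ :\
        \sum_{i=1}^n \lambda_i a_i^{(j)} + \sum_{k \in I} \mu_k c_k^{(j)}
        = \sigma e_j \Bigr\}.
    \]
    A point of this polyhedron is a vertex if and only if the vectors
    $a_i^{(j)}$ with $\lambda_i>0$, together with all $c_k^{(j)}$ for
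    $k \in I$, are linearly independent. At a vertex this family has at
    most $j$ members, and by Lemma~\ref{l-flag} exactly $j$ of them have
    non-zero coefficients. Hence every $\mu_k$ is non-zero, and exactly
    $j-|I|$ of the $\lambda_i$ are positive.

    A vertex therefore selects $j$ literals: the pure literals with
    $\lambda_i>0$, and for each $k \in I$ the literal $L_k^+$ or $L_k^-$
    according to the sign of $\mu_k$. Their normals, restricted to $U_j$,
    are independent. So there is a unique point of $U_j$ at which their
    closed forms all hold with equality, and we call it the \emph{test
    point} of the vertex. Let $X$ consist of the origin and the test points
    of all vertices of all the $\Lambda(j,\sigma,I)$.

    \emph{$X$ is a test set.} Let $x \in \R^d$, let $S$ be the set of
    literals that hold at $x$, and let $P$ be the polyhedron defined by
    their closed forms. By Lemma~\ref{l-strict}, $P$ is non-empty. Each
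    point of $P$ dominates $x$, so it suffices to show that $P$ meets $X$.

    Let $j$ be least with $P \cap U_j \neq \emptyset$. If $j=0$ then $P$
    contains the origin. Otherwise the coordinate $y_j$ never vanishes on
    the convex set $P \cap U_j$, and so has a constant sign $\sigma$ there.
    The linear program
    \[
        \text{minimise } \sigma y_j \text{ over } P \cap U_j
    \]
    is thus feasible and bounded. Let $z$ be an optimal point.

    Writing $a_L$ for the normal of a literal $L$, the dual program has
    feasible region
    \[
        \Bigl\{\nu \in \R^S_{\geq0} \ :\
        \sum_{L \in S} \nu_L a_L^{(j)} = \sigma e_j\Bigr\}.
    \]
    Choose an optimal vertex $\nu$, and let $B \subseteq S$ be its support.
    The vectors $a_L^{(j)}$ $(L \in B)$ are independent, so $|B|=j$ by
    Lemma~\ref{l-flag}. Since $S$ contains just one literal from each mixed
    pair, $j \leq n+p$.

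    Let $I$ be the set of mixed pairs that meet $B$. Take $\lambda$ to
    agree with $\nu$ on the pure literals of $B$ and to vanish elsewhere.
    For $k \in I$, put $\mu_k=\nu_{L_k^+}$ if $L_k^+ \in B$, and
    $\mu_k=-\nu_{L_k^-}$ if $L_k^- \in B$. Then $(\lambda,\mu)$ is a vertex
    of $\Lambda(j,\sigma,I)$, and the literals that it selects are those of
    $B$. By complementary slackness, their closed forms hold with equality
    at $z$. Hence $z$ is the test point of this vertex, and
    $z \in P \cap X$.

    \emph{Size and running time.} The vectors $c_k^{(j)}$ $(k \in I)$ are
    independent, so we can eliminate $\mu$ using $|I|$ of the $j$
    equations. This identifies $\Lambda(j,\sigma,I)$ with a polyhedron
    $\{\lambda \geq 0 : A\lambda=c\}$ having $r=j-|I| \leq d$ equations. We
    saw above that it is non-degenerate, and in particular it has no
    vertices if $r>n$. By Lemma~\ref{l-count} it has at most
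    $2(n+1)W(n,d)$ vertices. There are at most $2\min(d,n+p)\,2^p$ triples
    $(j,\sigma,I)$, which gives the bound on $|X|$.

    We process these triples one at a time, list the vertices by reverse
    search, and find each test point by solving a linear system. All
    numbers have polynomial bit length, so the time and space bounds
    follow. To decide satisfiability we evaluate the formula at each test
    point as it appears, and the final claim follows from~\eqref{e-fib}.
\end{proof}

Treating a mixed pair as two unrelated pure literals would cost a factor
of $\phi^2 \simeq 2.618$. The proof pays only $2$, because it guesses
whether the pair is used and lets the sign of $\mu_k$ choose the literal.

\section{Hard Cases} \label{s-lower}

We now show that Theorem~\ref{t-upper} cannot be improved. We first build
a small system with many feasible subsystems of maximum size, and then use
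independent copies of it to store propositional variables. The system is
the alternating moment curve, familiar from Gale's work on cyclic
polytopes \cite{gale63}.

\begin{defn}[Alternating block]
    Let $1 \leq j \leq m$ with $j \equiv m \pmod 2$. The \emph{alternating
    block} $\block_{m,j}$ has $j$ real variables, which we regard as the
    coefficients of a polynomial $f$ of degree less than $j$. Its $m$
    literals are
    \[
        (-1)^i f(i) \geq 1, \qquad i=1,\ldots,m.
    \]
    We identify sets of these literals with subsets of $\{1,\ldots,m\}$.
\end{defn}

\begin{lemma} \label{l-block}
    Every feasible subset of $\block_{m,j}$ has at most $(m+j)/2$
    elements. At least $w(m,j)/m$ feasible subsets have exactly this size.
\end{lemma}

\begin{proof}
    Suppose $f$ satisfies the literals $i_1<\cdots<i_s$. Whenever the gap
    $i_{t+1}-i_t$ is odd, $f$ has a root strictly between $i_t$ and
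    $i_{t+1}$. So at most $j-1$ gaps are odd, and all other gaps are at
    least $2$. This gives $m-1 \geq 2(s-1)-(j-1)$, or $s \leq (m+j)/2$.

    Now cut $1,\ldots,m$ into $j$ consecutive runs of odd lengths
    $r_1,\ldots,r_j$. The $k$th run begins and ends with an integer of the
    same parity as $k$. Choose $f$ of degree $j-1$ with a simple root
    midway between each pair of neighbouring runs. Scale it so that
    $(-1)^kf(i) \geq 1$ for all $i$ in the $k$th run. Then $f$ satisfies
    $(r_k+1)/2$ literals in that run, and $(m+j)/2$ in all.

    Two consecutive literals are both satisfied precisely when they lie in
    different runs. Different ways of cutting therefore give different
    subsets. The number of ways to write $m$ as an ordered sum of $j$ odd
    positive integers is
    \[
        \binom{(m+j)/2-1}{j-1} = \frac{2j}{m+j}\,w(m,j)
        \geq \frac{w(m,j)}{m}. \qedhere
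    \]
\end{proof}

For instance, in $\block_{5,3}$ the run lengths $(3,1,1)$, $(1,3,1)$ and
$(1,1,3)$ give the subsets $\{1,3,4,5\}$, $\{1,2,4,5\}$ and $\{1,2,3,5\}$.

One block already shows that our test sets are as small as possible, up to
a polynomial factor.

\begin{corollary} \label{c-count}
    For $n,d \geq 1$, let $M(n,d)$ be the largest number of
    inclusion-maximal feasible subsystems of a system of $n$ literals in
    $\R^d$. Then
    \[
        W(n,d)/n \ \leq\ M(n,d) \ \leq\ 5n(n+1)\,W(n,d).
    \]
\end{corollary}

\begin{proof}
    Treat all $n$ literals as pure. The proof of Theorem~\ref{t-upper}
    allows this, since it never uses the absence of their negations. A
    maximal feasible subsystem is exactly the set of literals that hold at
    some point of the test set, which gives the upper bound.

    For the lower bound, choose $j$ with $1 \leq j \leq \min(n,d)$ and
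    $w(n,j)=W(n,d)$. This is possible because $w(n,1) \geq w(n,0)$. Take
    $m \in \{n-1,n\}$ with $m \equiv j \pmod 2$, so that $m \geq j$ and
    $w(m,j)=w(n,j)$. Apply Lemma~\ref{l-block} to $\block_{m,j}$, padded if
    necessary with unused variables and one literal that is always true.
\end{proof}

To pass from test sets to arbitrary algorithms, we encode groups of
propositional variables by the states of a fixed gadget. This grouping
technique follows Lokshtanov, Marx and Saurabh \cite{lokshtanov18}.

\begin{theorem} \label{t-lower}
    Assume SETH, and let $\delta>0$ and $0<\epsilon<1$. Then there is a
    constant $C$ such that no algorithm decides satisfiability in time
    $\Ostar(\beta(\delta)^{(1-\epsilon)n})$, even for formulae with all of
    the following properties:
    \begin{itemize}
        \item there are $n$ literals, all pure and weak, in at most
        $\delta n$ variables;
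        \item each literal involves at most $C$ variables, and has integer
        coefficients of absolute value at most $C$;
        \item the formula is a conjunction of clauses, each with at most
        $C$ literals.
    \end{itemize}
\end{theorem}

\begin{proof}
    Write $\beta=\beta(\delta)>1$. Let $m \to \infty$, with
    $j \equiv m \pmod 2$, $1 \leq j \leq \min(\delta m,m)$ and
    $j/m \to \min(\delta,1/\sqrt5)$. Then $w(m,j)^{1/m} \to \beta$, so we
    can fix $m$ and $j$ for which
    \begin{equation} \label{e-rate}
        K := \bigl\lfloor \log_2 (w(m,j)/m) \bigr\rfloor
        \ \geq\ (1-\epsilon/2)\,m\log_2\beta.
    \end{equation}
    By Lemma~\ref{l-block} we can assign to the strings
    $\tau \in \{0,1\}^K$ distinct feasible subsets $S_\tau$ of
    $\block_{m,j}$, all of maximum size. No point satisfies two of them,
    since their union would be a larger feasible subset.

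    By SETH there is a $k$ for which $k$-SAT has no
    $O(2^{(1-\epsilon/3)N})$ algorithm. Let $\Psi$ be a $k$-SAT instance
    on $N$ variables. We may assume that it has $O(N^k)$ clauses. Split its
    variables into $q=\lceil N/K \rceil$ groups of size $K$, adding unused
    variables as needed. Give each group its own copy of $\block_{m,j}$,
    with its own real variables. This uses $n=qm$ literals and
    $qj \leq \delta n$ real variables.

    For a group $h$ and a string $\tau$, let $E(h,\tau)$ be the conjunction
    of the literals $S_\tau$ in the $h$th copy. Replace each clause
    $\Gamma$ of $\Psi$ by
    \[
        \Gamma' \ =\ \bigvee_{(h,\tau)} E(h,\tau),
    \]
    taken over those $(h,\tau)$ for which assigning $\tau$ to group $h$
    makes some literal of $\Gamma$ true. Let $\Psi'$ be the conjunction of
    all the $\Gamma'$.

    Suppose that $\Psi$ has a satisfying assignment, with values $\tau_h$
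    on group $h$. The copies share no variables, so there is a point at
    which every $E(h,\tau_h)$ holds. This point satisfies $\Psi'$.

    Conversely, suppose that a point satisfies $\Psi'$. For each $h$, at
    most one $E(h,\tau)$ holds there. Assign that $\tau$ to group $h$, or
    an arbitrary string if there is none. Each $\Gamma'$ has a true term
    $E(h,\tau)$, and then our assignment to group $h$ satisfies $\Gamma$.
    So $\Psi$ is satisfiable.

    Each $\Gamma'$ is a monotone function of at most $km$ literals. It can
    therefore be written as a conjunction of at most $2^{km}$ clauses in
    those literals, without negations. After this rewriting $\Psi'$ has
    polynomial length. If a literal does not occur in $\Psi'$, we may
    insert it into a duplicate of an existing clause without changing the
    meaning. Then $\Psi'$ has the three stated properties, for a constant
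    $C$ depending only on $k$ and $m$.

    Finally, \eqref{e-rate} gives
    \[
        (1-\epsilon)\,n\log_2\beta \ \leq\
        \frac{1-\epsilon}{1-\epsilon/2}\,qK \ \leq\
        (1-\epsilon/2)(N+K).
    \]
    An algorithm as in the statement would thus decide $\Psi$ in time
    $O(2^{(1-\epsilon/3)N})$, contrary to our choice of $k$.
\end{proof}

Taking $\delta=1$ shows that the base $\phi$ is optimal. The two bases in
Theorem~\ref{t-upper} are in fact optimal together, in any fixed
proportion.

\begin{corollary} \label{c-mixed}
    Assume SETH, and let $\rho \geq 0$ be rational and $0<\epsilon<1$. No
    algorithm decides satisfiability in time
    $\Ostar\bigl((2^\rho\phi)^{(1-\epsilon)n}\bigr)$ for all formulae with
    at most $n$ pure literals and at most $\rho n$ mixed pairs.
\end{corollary}

\begin{proof}
    Choose $m$, $j$, $K$ and $k$ as in the previous proof, with $\delta=1$.
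    Let $q$ be least such that $qK+\lfloor\rho qm\rfloor \geq N$, and put
    $n=qm$. Encode $qK$ propositional variables using $q$ blocks as before.
    Represent each remaining variable by a mixed pair $z \geq 0$, $-z>0$ in
    a new real variable $z$, and add the clause $(z \geq 0 \vee -z>0)$ so
    that both literals occur. In each $\Gamma'$, include the literals of
    $\Gamma$ on these remaining variables as extra terms. The same argument
    shows that $\Psi'$ is satisfiable if and only if $\Psi$ is. Moreover,
    by~\eqref{e-rate},
    \[
        (1-\epsilon)(\rho+\log_2\phi)\,n
        \ \leq\ (1-\epsilon/2)(\rho qm+qK)
        \ \leq\ (1-\epsilon/2)N+O(1),
    \]
    and we reach the same contradiction.
\end{proof}

Table~\ref{tab-bases} compares the optimal base with the growth rate of
the number of regions in a general position arrangement.

\begin{table}[htb]
    \centering
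    \begin{tabular}{l|c|c|c|c|c}
    Ratio $\delta=d/n$ & $0.1$ & $0.2$ & $0.3$ & $0.4$ & $\geq 0.5$ \\
    \hline
    Regions of the arrangement &
        $1.384$ & $1.649$ & $1.842$ & $1.960$ & $2$ \\
    Optimal base $\beta(\delta)$ &
        $1.298$ & $1.465$ & $1.566$ & $1.613$ & $1.618$
    \end{tabular}
    \caption{Exponential bases for $n$ pure literals in $\delta n$
        variables}
    \label{tab-bases}
\end{table}

\section{Applications} \label{s-apps}

A test set does not depend on the formula, so it can be used to maximise
any non-decreasing function of the set of satisfied inequalities. This
gives the following algorithms, in which the dimension is unrestricted and
all data are rational.

\begin{corollary} \label{c-apps}
    Each of the following can be done deterministically in time
    $\Ostar(\phi^n)$ and polynomial space.
    \begin{enumerate}
        \item Given $n$ strict or weak linear inequalities with
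        non-negative weights, find a feasible subsystem of greatest weight.
        \item Given $n$ points with labels $\pm1$ and non-negative weights,
        find an affine classifier for which the misclassified points have
        least total weight.
        \item Compute the Tukey depth of a point with respect to $n$ given
        points, that is, the least number of them in a closed half-space
        containing it.
        \item Given $n$ labelled points, decide whether the intersection of
        two open half-spaces can contain all of the positive points and
        none of the negative points.
    \end{enumerate}
\end{corollary}

\begin{proof}
    For (1), treat every inequality as pure, run through the test set of
    Theorem~\ref{t-upper}, and keep the best point.

    For (2), let the points be $z_i$ with labels $\ell_i$, and apply (1) to
    the inequalities $\ell_i(x \cdot z_i+x_0)>0$ in the unknowns $(x,x_0)$.
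    Here a point on the separating hyperplane counts as misclassified.
    Other conventions only change which inequalities are strict.

    For (3), move the query point to the origin. Its depth is $n$ minus the
    largest size of a feasible subsystem of the inequalities
    $x \cdot z_i>0$.

    For (4), use the inequalities $x \cdot z_i+x_0>0$ for the positive
    points and $x \cdot z_i+x_0 \leq 0$ for the negative points. Replacing
    the first half-space of a solution by a test point that dominates it
    leaves us with a solution. So we run through the test points that
    accept every positive point. For each, one linear program decides
    whether a second half-space can accept the positive points and reject
    the negative points that remain. (An affine function with $x=0$ accepts
    all of the points or none, and can be replaced by a genuine half-space
    that does the same.)
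\end{proof}

Problem (4) is the NP-complete problem behind Blum and Rivest's hardness
theorem for training a three-node neural network \cite{blum92}.

\section{Conclusions}

Under SETH, the exponential cost of deciding a formula in linear real
arithmetic is now known exactly: each mixed pair contributes a factor of
$2$, and each pure inequality a factor of $\phi$. The upper bound is
unconditional, and so is the optimality of the test sets for pure
inequalities.

Theorem~\ref{t-lower} uses clauses whose width grows as $\epsilon$
shrinks. It does not give the best base for a fixed width, nor does it
apply to the problems of Corollary~\ref{c-apps}. By
Corollary~\ref{c-count}, an algorithm with a smaller base for maximum
feasible subsystem would have to avoid visiting every maximal feasible
subsystem. We do not know whether this is possible.

The coefficients in our blocks also grow as $\epsilon$ shrinks. It would
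be interesting to find the optimal base for restricted forms of arithmetic
such as difference constraints, where the alternating blocks are not
available.

\small
\begin{thebibliography}{99}

\bibitem{amaldi95}
E.~Amaldi and V.~Kann, \emph{The complexity and approximability of finding
maximum feasible subsystems of linear relations}, Theoret. Comput. Sci.
\textbf{147} (1995), 181--210.

\bibitem{avis92}
D.~Avis and K.~Fukuda, \emph{A pivoting algorithm for convex hulls and
vertex enumeration of arrangements and polyhedra}, Discrete Comput. Geom.
\textbf{8} (1992), 295--313.

\bibitem{balas79}
E.~Balas, \emph{Disjunctive programming}, Ann. Discrete Math. \textbf{5}
(1979), 3--51.

\bibitem{blum92}
A.~L. Blum and R.~L. Rivest, \emph{Training a 3-node neural network is
NP-complete}, Neural Networks \textbf{5} (1992), 117--127.

\bibitem{burton10}
B.~A. Burton, \emph{The complexity of the normal surface solution space},
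Proc. 26th Annual Symposium on Computational Geometry, ACM, 2010;
\texttt{arXiv:0911.5498}.

\bibitem{calabro09}
C.~Calabro, R.~Impagliazzo and R.~Paturi, \emph{The complexity of
satisfiability of small depth circuits}, Parameterized and Exact
Computation, Lecture Notes in Comput. Sci., vol. 5917, Springer, 2009,
pp.~75--85.

\bibitem{chakravarti94}
N.~Chakravarti, \emph{Some results concerning post-infeasibility analysis},
European J. Oper. Res. \textbf{73} (1994), 139--143.

\bibitem{clarkson93}
K.~L. Clarkson, \emph{A bound on local minima of arrangements that implies
the upper bound theorem}, Discrete Comput. Geom. \textbf{10} (1993),
427--433.

\bibitem{dutertre06}
B.~Dutertre and L.~de~Moura, \emph{A fast linear-arithmetic solver for
DPLL(T)}, Computer Aided Verification, Lecture Notes in Comput. Sci.,
vol. 4144, Springer, 2006, pp.~81--94.

\bibitem{edelsbrunner86}
H.~Edelsbrunner, J.~O'Rourke and R.~Seidel, \emph{Constructing arrangements
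of lines and hyperplanes with applications}, SIAM J. Comput. \textbf{15}
(1986), 341--363.

\bibitem{gabizon08}
A.~Gabizon and R.~Raz, \emph{Deterministic extractors for affine sources
over large fields}, Combinatorica \textbf{28} (2008), 415--440.

\bibitem{gale63}
D.~Gale, \emph{Neighborly and cyclic polytopes}, Proc. Sympos. Pure Math.,
vol.~7, Amer. Math. Soc., 1963, pp.~225--232.

\bibitem{gleeson90}
J.~Gleeson and J.~Ryan, \emph{Identifying minimally infeasible subsystems
of inequalities}, ORSA J. Comput. \textbf{2} (1990), 61--63.

\bibitem{impagliazzo01}
R.~Impagliazzo and R.~Paturi, \emph{On the complexity of $k$-SAT},
J. Comput. System Sci. \textbf{62} (2001), 367--375.

\bibitem{johnson78}
D.~S. Johnson and F.~P. Preparata, \emph{The densest hemisphere problem},
Theoret. Comput. Sci. \textbf{6} (1978), 93--107.

\bibitem{lokshtanov18}
D.~Lokshtanov, D.~Marx and S.~Saurabh, \emph{Known algorithms on graphs of
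bounded treewidth are probably optimal}, ACM Trans. Algorithms \textbf{14}
(2018), no.~2, Art.~13.

\bibitem{matousek95}
J.~Matou\v{s}ek, \emph{On geometric optimization with few violated
constraints}, Discrete Comput. Geom. \textbf{14} (1995), 365--384.

\bibitem{mcmullen70}
P.~McMullen, \emph{The maximum numbers of faces of a convex polytope},
Mathematika \textbf{17} (1970), 179--184.

\bibitem{nagel08}
U.~Nagel, \emph{Empty simplices of polytopes and graded Betti numbers},
Discrete Comput. Geom. \textbf{39} (2008), 389--410.

\bibitem{schrijver86}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem{sebastiani07}
R.~Sebastiani, \emph{Lazy satisfiability modulo theories}, J. Satisf.
Boolean Model. Comput. \textbf{3} (2007), 141--224.

\end{thebibliography}

\end{document}
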